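# A pigeonhole proof of the Klassen–Woelfel theorem on tabulation hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klassen and Woelfel proved that the hash function $h(a,b)=\bigoplus_{i=0}^{d-1}T_i(a+ib)$ is $(2d-1)$-wise independent. We give a short, self-contained proof from the pigeonhole principle and the fact that two lines meet at most once. It uses no linear algebra, parity argument or convex hull. We also give a short proof of their companion theorem, that $h$ is not $2^d$-wise independent, and lower $2^d$ to $(d^3+5d+6)/6$.

## 1. The theorem and its background

Let $R=\{0,1\}^\ell$ with $\ell\ge1$, and let $\oplus$ denote bitwise exclusive or. A random function into $R$ is *$k$-wise independent* if its values at any $k$ or fewer distinct arguments are independent and uniformly distributed.

Fix $d\ge1$ and a universe of keys $U\subseteq\mathbb Z^2$. Given tables $T_0,\dots,T_{d-1}$ with entries in $R$, define

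$$h(a,b)=T_0(a)\oplus T_1(a+b)\oplus\dots\oplus T_{d-1}\bigl(a+(d-1)b\bigr).$$

The indices are computed over the integers. This is the *$(2,d)$-curve hash family* of Klassen and Woelfel. We say that the key $(a,b)$ *reads* entry $a+ib$ of table $T_i$.

**Theorem 1** (Klassen and Woelfel [3, Theorem 1]). *If the tables are chosen independently of one another and each is $(2d-1)$-wise independent, then $h$ is $(2d-1)$-wise independent.*

**Previous work.** Thorup and Zhang [8] obtained $d$-wise independence from $d$ lookups with a similar scheme over a finite field. Their analysis uses *peeling*, which is due to Siegel [6, Lemma 2.6]: find a key that reads an entry read by no other key, remove it, and repeat. Thorup [7] later obtained much higher independence from a different family, in which the map from keys to table indices is itself random.

The only proof of Theorem 1 that I know in the literature is the original one. It replaces peeling by a more general criterion, and has two parts.

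1. Independence is characterized by the rank over $\mathrm{GF}(2)$ of the incidence matrices between keys and table entries [3, Theorem 3].
2. A rank deficiency gives an arrangement of lines that covers every point of $d$ columns an even number of times. One chooses a line of greatest slope and, in each column, splits the lines into those above, level with and below it. Parity and monotonicity show that the lower class gains at least two lines per column. This forces at least $2d$ lines [3, Lemma 3].

A related count is classical in discrete tomography. If two disjoint finite planar sets have the same projections in $d\ge2$ directions, then the convex hull of their union has two sides parallel to each direction, and hence at least $2d$ vertices. See Alpers and Larman [1, proof of Theorem 2.2], who refer to Rényi [5] among the sources of these ideas. That argument suggested looking at both extremes of each projection, as we do below.

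**What is new.** The contribution is the pigeonhole argument in Step 1 below. It shows directly that peeling suffices for Theorem 1, so both parts of the original proof can be dropped. Step 2 is Siegel's peeling argument, written out in full. No cited result is used in any proof in this paper.

## 2. Proof of Theorem 1

Regard the key $x=(a,b)$ as the real line $x(z)=a+bz$, so that $x$ reads entry $x(i)$ of $T_i$. Distinct keys give distinct lines, which meet at most once. Let $S$ be a nonempty set of fewer than $2d$ keys.

**Step 1: some key in $S$ reads an entry that no other key in $S$ reads.**

At each of the $d$ positions $z=\frac12,\frac32,\dots,d-\frac12$, put a mark "top" on one highest line of $S$ and a mark "bottom" on one lowest line. Break ties arbitrarily. There are $2d$ marks, so some line $x$ receives two of them, at positions $s\le t$.

- *The two marks are of different kinds.* Then every other line is at or below $x$ at one end of $[s,t]$, and at or above $x$ at the other end. It therefore meets $x$ in $[s,t]$, and so does not meet $x$ at $0$. Take $i=0$.

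- *The two marks are of the same kind.* Then $s<t$. A line meeting $x$ strictly between $s$ and $t$ would be strictly above $x$ at one of these positions and strictly below it at the other, which the marks forbid. Take $i=s+\frac12$.

In both cases $i\in\{0,\dots,d-1\}$, and no other line of $S$ meets $x$ at $i$. Thus only $x$ reads entry $x(i)$ of $T_i$.

**Step 2: remove that key.**

The keys of $S$ read at most $2d-1$ entries of each table, so all the entries they read are independent and uniform. Condition on all of these entries except the one found in Step 1. This fixes $h$ on $S\setminus\{x\}$ and leaves $h(x)$ uniform. Hence $h(x)$ is uniform and independent of the tuple $(h(y))_{y\in S\setminus\{x\}}$. By induction on $|S|$, starting from the empty set, the values in that tuple are independent and uniform. So all the values of $h$ on $S$ are independent and uniform. ∎

## 3. Comparison with earlier arguments

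The original proof passes from probability to matrix rank, from rank to evenly covered arrangements, and then to a count maintained across the columns. The proof above needs none of these stages. Its one pigeonhole step identifies the key to remove and the entry that makes its hash value uniform. It also explains the constant: there are two marks per table.

The tomographic argument could also be adapted to give Step 1, so the novelty I claim is the proof of that step and its use here, rather than the geometric fact. The adaptation would need the description of a convex hull as a polygon, the correspondence between its sides and supporting lines, the equality of its numbers of sides and vertices, and a convention or separate case for collinear keys. Marking *between* the columns avoids all of this. Ties, parallel lines, concurrent lines, $|S|=1$ and $d=1$ need no separate treatment.

The proof also gives two things beyond what is stated in [3].

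- The parity argument of [3] shows that some entry is read an *odd* number of times. Step 1 finds an entry read *exactly once*. In the terminology of [7], the map $(a,b)\mapsto(a+ib)_{0\le i<d}$ is $(2d-1)$-unique.
- Step 2 works unchanged when $(R,\oplus)$ is replaced by any finite group. For example, addition modulo $m$ gives exact $(2d-1)$-wise independence for every range size $m$.

## 4. The companion upper bound

Write $[n]=\{0,\dots,n-1\}$. Klassen and Woelfel also proved that $h$ is not $2^d$-wise independent on $[n]^2$ when $n\ge\max\{2^{d-1}(d-1)+2,\,3\}$ [3, Theorem 2]. They repeatedly double an arrangement, using exponentially long shifts to keep the two copies disjoint.

It is simpler to let the copies overlap and cancel modulo 2, and this gives a better bound. The resulting product of binomials is a standard construction in discrete tomography. It is the projected cube of Lorentz [4], in the algebraic form used by Hajdu and Tijdeman [2]. For other, suitably chosen directions, Alpers and Larman [1] proved that tomographically equivalent planar sets of size $O(d^{3+\varepsilon})$ exist.

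**Theorem 2.** *Let $n>\max\{d,\binom d2\}$. There is a nonempty set $S\subseteq[n]^2$ with*

$$|S|\le\min\Bigl\{2^d,\ \frac{d^3+5d+6}{6}\Bigr\}$$

*such that $\bigoplus_{x\in S}h(x)=0$ for every choice of the tables. In particular, $h$ is not $k$-wise independent on $[n]^2$ for any $k\ge|S|$.*

*Proof.* Define $S$ by the expansion

$$\prod_{j=0}^{d-1}\bigl(X^j+Y\bigr)=\sum_{(a,b)\in S}X^aY^b\qquad\text{in }\mathbb F_2[X,Y].$$

Then $(0,d)\in S$ and $|S|\le2^d$. Every $(a,b)\in S$ has $0\le a\le\binom d2$ and $0\le b\le d$, so $S\subseteq[n]^2$.

For $0\le i<d$, substituting $Y=X^i$ makes one factor zero, so $\sum_{(a,b)\in S}X^{a+ib}=0$. Thus each entry of $T_i$ is read by an even number of keys of $S$, and $\bigoplus_{x\in S}h(x)=0$. This rules out independent uniform values on $S$, whose exclusive or would be uniform.

Finally, if $(a,d-r)\in S$, then $a$ is a sum of $r$ distinct elements of $[d]$. Therefore $\binom r2\le a\le\binom r2+r(d-r)$, and

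$$|S|\le\sum_{r=0}^{d}\bigl(r(d-r)+1\bigr)=\frac{d^3+5d+6}{6}.\qquad∎$$

Since $2^{d-1}\ge d$, the hypothesis of [3, Theorem 2] gives $n\ge d(d-1)+2>\max\{d,\binom d2\}$. So Theorem 2 contains that result, and it improves the bound for every $d\ge4$. The separate estimate in [3] for keys with three or more characters is not treated here.
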